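\documentclass[journal,draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bm}[1]{\mathbf{#1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\qH}{\mathsf{H}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Degrees of Freedom Region of the $K$-User MIMO Interference Channel with Feedback and Rank-deficient Direct Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
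We determine the degrees of freedom (DoF) region of the constant generic MIMO interference channel with output feedback and full-rank cross links. The number of users, the numbers of antennas and the ranks of the direct links are arbitrary. With local feedback, the region is that of the full-rank channel without feedback, cut by a single inequality in which only the largest rank deficiency appears. We also obtain the region under global and partial feedback. When all links have arbitrary ranks, we prove that local feedback enlarges the DoF region if and only if some user with a rank-deficient direct link lies on a directed cycle of interfering links. In particular, if the direct links have full rank, then neither feedback nor relays add any DoF, whatever the antenna configuration. The achievable scheme aligns interference in a closed amplify-and-forward loop. The converse shows that every limitation on subspace alignment persists under feedback, for all codes and all channel matrices.
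\end{abstract}

\section{Introduction}
Output feedback allows the users of an interference channel to relay for one another, and Suh and Tse~\cite{Suh11} showed that the resulting capacity gain can be arbitrarily large. In terms of degrees of freedom (DoF), the first answers were negative. Feedback leaves the total DoF unchanged in generic fully connected single-antenna networks~\cite{CJ09} and in the two-user full-rank MIMO channel~\cite{Huang09}. Chae, Suh and Chung~\cite{CSC} then discovered that it does increase the DoF when the channel matrices are rank deficient. They found the total DoF for two users and for $K$ symmetric users with sufficiently many antennas, and gave a lower bound for three symmetric users. They traced the gain to relay paths that raise the rank of a direct link, and left the general $K$-user case open.

Their work raises two questions. Is the repair of direct links the only way in which feedback adds DoF? How much of the missing rank can it restore? Both questions involve interference alignment with arbitrary numbers of antennas. Even without feedback, the published solutions of that problem cover particular families~\cite{CJ08,Ghasemi,WGJ,WSJ,KRJ,YSJ}. The replication bounds of~\cite{YSJ} apply to all configurations, but they need each replicated receiver to see the same signal statistics as the original one, which can fail when the inputs depend on past outputs. On the achievability side, linear processing of fed-back signals has been shown to align interference for three or four users~\cite{PSD,Ntranos,Geng}.

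In this work, we answer the first question for all ranks, and the second whenever the cross links have full rank. The number of users and the numbers of antennas are arbitrary throughout. We show that a DoF tuple achievable with feedback is also achievable without it, unless it gives some user more than the rank of its direct link. This yields an exact criterion for feedback to enlarge the DoF region. For full-rank cross links we determine the whole feedback region. Let $m_k$ be the largest possible rank of direct link $k$ and $D_{k,k}$ its actual rank. With local feedback, the rank deficiencies impose just one constraint,
\[
\sum_k d_k\le\sum_k m_k-\max_k\,(m_k-D_{k,k}).
\]
Without feedback they impose the $K$ constraints $d_k\le D_{k,k}$, whose total subtracts the \emph{sum} of the deficiencies. We do not determine the feedback region when cross links and direct links are both rank deficient.

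The proofs build on several earlier ideas. The scheme uses real interference alignment~\cite{Motahari}, the device of decoding a polynomial and evaluating it at other channel values~\cite{SA}, and the matching of channel states in ergodic alignment~\cite{Nazer}. The converse uses the conditional independence behind dependence balance~\cite{HW}. It also uses an entropy inequality of the kind studied in~\cite{AJN}, which we prove by the critical-subspace induction of~\cite{BCCT}.

Section II gives the model and Section III the main results. Sections IV, V and VI contain the proofs, and Section VII concludes.

\textbf{Notations}: We write $[K]=\{1,\ldots,K\}$, and a set used as a subscript collects the corresponding signals or blocks. A linear map has \emph{full rank} if it is injective or surjective. The space of univariate polynomials of degree less than $a$ is $\Pi_a$, and a polynomial of negative degree is zero. The vector $\fl{\bm x}$ is obtained by rounding down the real and imaginary parts of $\bm x$, and $\qH(\bm x)=H(\fl{\bm x})$. Constants in $O(\cdot)$ do not depend on the power, the code or the input distribution. We use the maximum-entropy bound
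\begin{equation}\label{F1}
\qH(\bm x)\le m\log(2+E\|\bm x\|^2)+O(1),\qquad \bm x\in\C^m .
\end{equation}
Applying it to $\fl{\bm x'}-\fl{\bm L\fl{\bm x}}$, for a fixed matrix $\bm L$, gives
\begin{equation}\label{F2}
H(\fl{\bm x'}\mid\fl{\bm x})=O(1)\quad\text{whenever } E\|\bm x'-\bm L\bm x\|^2=O(1).
\end{equation}
In particular, a fixed change of basis changes $\qH$ by $O(1)$.

\section{System Model}
There are $K\ge2$ users. Transmitter $j$ has $M_j$ antennas, receiver $i$ has $N_i$ antennas, and $m_k=\min\{M_k,N_k\}$. At time $t$,
\[
\bm y_i(t)=\sum_{j=1}^K\bm H_{i,j}\bm x_j(t)+\bm z_i(t),
\]
where the noises are independent $\mathcal{CN}(0,\bm I)$ vectors and $E\|\bm x_j(t)\|^2\le P$. The block matrix $(\bm H_{i,j})$ is denoted by $\bm H$. As in~\cite{CSC}, each link is a sum of $D_{i,j}\le\min\{M_j,N_i\}$ rank-one paths:
\[
\bm H_{i,j}=\bm E_{i,j}\bm F_{i,j},\qquad \bm E_{i,j}\in\C^{N_i\times D_{i,j}},\quad \bm F_{i,j}\in\C^{D_{i,j}\times M_j}.
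\]
We allow $D_{i,j}=0$. The entries of all the factors are drawn once from a joint density, stay constant, and are known to every node.

A \emph{feedback pattern} is a family $\cG$ of disjoint subsets of $[K]$, called groups. If $j$ belongs to a group $g$, then $\bm x_j(t)$ is a function of the message $W_j$ and of $\bm y_g^{t-1}$. Otherwise it is a function of $W_j$ alone. The messages are independent and uniform, and receiver $i$ decodes $W_i$ from $\bm y_i^n$ with vanishing error probability. The DoF region $\cD_\cG$ is the closed set of $d\ge0$ for which some achievable rates satisfy $\liminf_{P\to\infty}R_i(P)/\log P\ge d_i$ for all $i$.

We write $\cD_{no}$ when there are no groups, and $\cD_{fb}$ when every user forms its own group. The latter is the local feedback of~\cite{CSC}. The corresponding total DoF are $\Gamma_{no}$ and $\Gamma_{fb}$. Global feedback is the pattern $\cG=\{[K]\}$. A full-duplex relay is a user with feedback and $d_j=0$.

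\section{Main Results}
The results are expressed through a polytope that depends only on the cross links.

\begin{definition}
An \emph{aligned system} $S$ consists of subspaces $\cV_j\subseteq\C^{M_j}$ and $\cU_i\subseteq\C^{N_i}$ with $\bm H_{i,j}\cV_j\subseteq\cU_i$ for all $i\ne j$. Its \emph{type} is $(v,w)$, where $v_j=\dim\cV_j$ and $w_i=N_i-\dim\cU_i$. Let $\cT(\bm H)$ be the finite set of types, and let
\[
\cP(\bm H)=\{d:(d,d)\in\conv\cT(\bm H)\}.
\]
\end{definition}

Thus $v$ counts transmitted dimensions and $w$ counts interference-free received dimensions in a one-shot alignment. Grassmannians are projective, so the channel parameters for which a given type occurs form a Zariski-closed set, computable by elimination. Hence $\cT(\bm H)$ equals a fixed set $\cT$ on a nonempty Zariski-open set, and so almost surely. The corresponding rational polytope $\cP$ depends only on the antenna numbers and the cross ranks. Shrinking $\cV_j$ or enlarging $\cU_i$ preserves alignment. Therefore $\conv\cT(\bm H)$ and $\cP(\bm H)$ are downward closed in the nonnegative orthant.

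\subsection{Full-rank cross links}
\begin{theorem}[DoF region with feedback]\label{thm1}
Let $D_{i,j}=\min\{M_j,N_i\}$ for $i\neq j$, and let the $D_{i,i}$ be arbitrary. Almost surely, for every pattern $\cG$, the region $\cD_\cG$ consists of the $d\in\cP$ such that
\begin{equation}\label{cut}
d_i\le D_{i,i}+\sum_{g\in\cG}\min\Big\{\sum_{j\in g\setminus\{i\}}(M_j-d_j),\ \sum_{j\in g\setminus\{i\}}(N_j-d_j)\Big\},\qquad\forall i .
\end{equation}
In particular,
\begin{equation}\label{local}
\cD_{fb}=\Big\{d\in\cP:\ \sum_kd_k\le\sum_km_k-\max_k\,(m_k-D_{k,k})\Big\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section IV.
\end{IEEEproof}

Taking $\cG=\emptyset$ and $D_{k,k}=m_k$ shows that $\cP$ is the region of the full-rank channel without feedback. Let $\Gamma_{full}$ be its total DoF. Since $\cP$ is downward closed, we obtain the following.

\begin{cor}\label{cor1}
With full-rank cross links, almost surely
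\[
\Gamma_{fb}=\min\Big\{\Gamma_{full},\ \sum_km_k-\max_k\,(m_k-D_{k,k})\Big\}.
\]
\end{cor}

\begin{remark}[Two users]
For $K=2$, Corollary~\ref{cor1} agrees with Theorem 1 of~\cite{CSC} specialized to full-rank cross links.
\end{remark}

\textbf{DoF gain due to feedback}: Suppose that every transmitter has $M$ antennas, every receiver has $N$ antennas, and $K\ge(M+N)/\gcd(M,N)$. Then $\Gamma_{full}=KMN/(M+N)$~\cite{Ghasemi}, which is at most $(K-1)\min\{M,N\}$. Hence $\Gamma_{fb}=KMN/(M+N)$ \emph{whatever the direct ranks are}. For instance, in Example 2 of~\cite{CSC} we have $K=3$, $M=N=5$ and direct rank one. The scheme given there achieves $6$, and the optimum is $15/2$. The second term of Corollary~\ref{cor1} can also be the active one. If $M=1$, $N\ge K$ and there are no direct links, then $\Gamma_{full}=K$ and $\Gamma_{fb}=K-1$.

\begin{example}
Take $K$ single-antenna users with no direct links, so that $\Gamma_{no}=0$ and $\Gamma_{fb}=K/2$. Let transmitter $j$ add $a_j$ times its fed-back output to its own signal. Ignoring the delay, the effective channel is $\bm G=\bm H+\bm H\bm A\bm H+\cdots$, with $\bm A=\diag(a_j)$. It has direct gains $G_{i,i}\approx\sum_jH_{i,j}a_jH_{j,i}\ne0$.

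The loop also perturbs the cross gains. For small $\bm A$, however, there is another channel $\bm H'$ without direct links whose closed-loop cross gains equal those of $\bm H$. Suppose that we could use $\bm H$ with an open loop in one slot, and $\bm H'$ with a closed loop in another. If every user repeated its symbol, subtracting the two outputs would remove all the interference and keep the desired symbol. The actual channel is constant, but Lemma~\ref{emul} shows that it can emulate such pairs of slots at no cost in DoF.
\end{example}

\subsection{Arbitrary ranks}
The \emph{interference graph} has an edge $j\to i$ whenever $i\ne j$ and $D_{i,j}>0$.

\begin{theorem}[When feedback helps]\label{thm2}
For arbitrary ranks, the following hold almost surely.
\begin{enumerate}
\item[(a)] For every pattern $\cG$,
\[
\cD_{no}=\{d\in\cP:d_i\le D_{i,i}\ \forall i\}=\{d\in\cD_\cG:d_i\le D_{i,i}\ \forall i\}.
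\]
\item[(b)] $\cD_{fb}\ne\cD_{no}$ if and only if some user $i$ with $D_{i,i}<m_i$ lies on a directed cycle of the interference graph.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section V.
\end{IEEEproof}

\subsection{Upper bound for every channel}
\begin{theorem}[Alignment bound under feedback]\label{thm3}
For every matrix $\bm H$ and all $a,b\in\mathbb R_{\ge0}^K$, there is a constant $c$ such that all rates achievable with any feedback pattern satisfy
\[
\sum_i(a_i+b_i)R_i\le\max_{(v,w)\in\cT(\bm H)}(a\cdot v+b\cdot w)\,\log(2+P)+c .
\]
Consequently, $\cD_\cG\subseteq\cP(\bm H)$.
\end{theorem}
\begin{IEEEproof}
See Section VI.
\end{IEEEproof}

\begin{cor}
If all direct links have full rank, then almost surely the DoF region is $\cP$ under every feedback pattern. It remains $\cP$ if full-duplex relays with any numbers of antennas are added.
\end{cor}
\begin{IEEEproof}
Every $d\in\cP$ has $d_i\le m_i$, so Theorem~\ref{thm2}(a) gives achievability. For the converse, apply Theorem~\ref{thm3} to the enlarged network. Deleting the relays from an aligned system leaves an aligned system of the original network.
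\end{IEEEproof}

This extends the interference-channel conclusions of~\cite{CJ09,Huang09} to all $K$, all antenna numbers and all cross ranks.

\section{Proof of Theorem 1}
\subsection{Achievability}
We first reduce the problem to linear alignment over a finite list of closed-loop channels that we are allowed to choose. We then construct that list.

\subsubsection{Emulating a list of channels}
\begin{definition}
A tuple $d$ is \emph{separable} on a channel $\bm G$ if, for every $\epsilon>0$, there is a length $\ell$ with the following property. For all large $P$ there are codebooks of length $\ell$ and sizes at least $P^{\ell(d_j-\epsilon)}$, whose symbols have squared norm at most $P$. Any two choices of codewords that differ for user $i$ give noiseless outputs at receiver $i$ at distance at least $\delta(P)$, where $\delta(P)\to\infty$.
\end{definition}

Let $\bm G(\theta)$, $\theta\in\C^\nu$, be a family of channels, and fix integers $n$ and $k_1,\ldots,k_K$. Call $(\theta_1,\ldots,\theta_n)$ \emph{solvable} if there are matrices $\bm V_j(t)$ with $k_j$ columns and $\bm Z_i(t)$ with $k_i$ rows such that
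\begin{equation}\label{solv}
\sum_{t=1}^n\bm Z_i(t)\bm G_{i,j}(\theta_t)\bm V_j(t)
\end{equation}
is zero for $i\ne j$ and invertible for $i=j$.

\begin{lemma}\label{emul}
Let the entries of $\bm G(\theta)$ be polynomials with integer coefficients. Suppose that for every nonzero complex polynomial $\phi$ there is a solvable tuple with $\phi(\theta_t)\ne0$ for all $t$. Then $(k_1,\ldots,k_K)/n$ is separable on $\bm G(\theta)$ for almost every $\theta$.
\end{lemma}
\begin{IEEEproof}
Let $\gamma$ bound the degrees of the entries. Let $L$ and $L'$ count the monomials in $\theta$ of degree at most $r$ and $r+\gamma$, respectively. Then $L/L'\to1$ as $r\to\infty$.

We use a theorem of Kleinbock~\cite[Theorem 1.1]{Kleinbock}. It implies that, if $1,\phi_1,\ldots,\phi_s$ are holomorphic on $\C^\nu$ and linearly independent over $\mathbb R$, then for almost every $\theta$ and every $\xi>(s-1)/2$, the inequality
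\[
\Big|c_0+\sum_{k\ge1} c_k\phi_k(\theta)\Big|\le\Big(\max_{k\ge1}|c_k|\Big)^{-\xi}
\]
has finitely many integer solutions with $(c_1,\ldots,c_s)\neq0$. Apply this to the $L'-1$ nonconstant monomials. For almost every $\theta$ and every $r$, there is $c>0$ such that
\begin{equation}\label{dioph}
|q(\theta)|\ge c\,Q^{-(L'-1)/2}
\end{equation}
for every nonzero integer polynomial $q$ of degree at most $r+\gamma$ with coefficients bounded by $Q\ge1$. Fix such a $\theta$.

Choose $L$ solvable tuples $(\theta_1^{l},\ldots,\theta_n^{l})$, $l\in[L]$, such that for each $t$, evaluation at $\theta_t^1,\ldots,\theta_t^L$ is a bijection from the polynomials of degree at most $r$ onto $\C^L$. This can be done one tuple at a time. For each $t$, take a nonzero polynomial of degree at most $r$ that vanishes at the points already chosen for $t$, and apply the hypothesis to the product of these $n$ polynomials. Let $\bm V_j^l(t)$ and $\bm Z_i^l(t)$ be the associated matrices, normalized so that \eqref{solv} is the identity for $i=j$.

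The message of user $j$ consists of $L$ vectors $\bm u_j^l\in\C^{k_j}$ whose real and imaginary parts have entries in $[Q]$. For a constant $\kappa$, interpolate the vector polynomial $\bm p_{j,t}$ of degree at most $r$ with
\[
\bm p_{j,t}(\theta_t^l)=\kappa\bm V_j^l(t)\bm u_j^l,\qquad l\in[L].
\]
Rounding its coefficients gives $\bm p'_{j,t}+\sqrt{-1}\,\bm p''_{j,t}$, where $\bm p'_{j,t}$ and $\bm p''_{j,t}$ have integer coefficients of size $O(Q)$. The codeword consists of the $2n$ vectors $Q^{L'/2}\bm p'_{j,t}(\theta)$ and $Q^{L'/2}\bm p''_{j,t}(\theta)$.

The noiseless outputs at receiver $i$ are $Q^{L'/2}$ times the values at $\theta$ of the integer polynomials $\sum_j\bm G_{i,j}\bm p'_{j,t}$ and $\sum_j\bm G_{i,j}\bm p''_{j,t}$. These polynomials determine the message of user $i$. Indeed, evaluating them at $\theta_t^l$ and combining with the $\bm Z_i^l(t)$ gives $\kappa\bm u_i^l$ plus a rounding error. That error is bounded independently of $Q$ and $\kappa$, so a large fixed $\kappa$ suffices.

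Different messages of user $i$ therefore give different polynomials. By \eqref{dioph}, the outputs are at distance at least a constant times $Q^{1/2}$. There are $Q^{2Lk_j}$ codewords of length $2n$ and power $O(Q^{L'+2})$. This gives the tuple $\frac{L}{L'+2}(k_1,\ldots,k_K)/n$, and we let $r\to\infty$.
\end{IEEEproof}

\subsubsection{Closing the loop}
Call a block matrix $\bm A=(\bm A_{j,k})$, with $\bm A_{j,k}\in\C^{M_j\times N_k}$, \emph{admissible} if $\bm A_{j,k}=0$ unless $j$ and $k$ lie in a common group. Define
\[
\bm G(\bm H,\bm A)=(\bm I-\bm H\bm A)^{-1}\bm H .
\]

\begin{lemma}\label{loop}
Let $\bm A$ be admissible, with $\|\bm A\|\|\bm H\|<1$. If $d$ is separable on $\bm G(\bm H,\omega\bm A)$ for every root of unity $\omega$, then $d\in\cD_\cG$.
\end{lemma}
\begin{IEEEproof}
In a block of $B$ channel uses, send $\bm x(b)=\bm A\bm y(b-1)+\bm s(b)$ for $b\in[B]$, with $\bm y(0)=0$. Here $\bm s_j(b)$ depends only on the message of user $j$. Let $\omega$ be a primitive $B$th root of unity, and put $\hat{\bm y}(k)=B^{-1/2}\sum_b\omega^{kb}\bm y(b)$. Define $\hat{\bm s}$ and $\hat{\bm z}$ in the same way. Then
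\[
\hat{\bm y}(k)=\bm G(\bm H,\omega^k\bm A)\hat{\bm s}(k)+(\bm I-\omega^k\bm H\bm A)^{-1}\big(\hat{\bm z}(k)-B^{-1/2}\omega^k\bm H\bm A\bm y(B)\big).
\]
On each subchannel $k$, send an independent uniform codeword from the separating codebook for $\bm G(\bm H,\omega^k\bm A)$. By concatenation, the $B$ codebooks may be given a common length $\ell$. The resulting superblock has $\ell B$ channel uses. Its power is $O(P)$ for every choice of codewords, and the constant does not affect the DoF.

Let $\bm r$ be the list of the $\ell$ vectors $\fl{\bm y(B)}$ in a superblock. By \eqref{F1}, $H(\bm r)\le\ell\sum_kN_k\log P+O(1)$. A receiver that knows $\bm r$ can cancel the term in $\bm y(B)$ up to a bounded error. The remaining noise has bounded second moment, so the receiver finds its codewords $U_i$ with error probability tending to zero as $P\to\infty$. Fano's inequality gives, per superblock,
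\[
I(U_i;\bm y_i)\ge I(U_i;\bm y_i,\bm r)-H(\bm r)\ge\ell\Big(B(d_i-\epsilon)-\sum_kN_k-o(1)\Big)\log P .
\]
The loop restarts in every block, so the superblocks form a memoryless interference channel. Random outer codes that treat interference as noise achieve the rates $I(U_i;\bm y_i)$ on it. Divide by $\ell B$, and let $B\to\infty$ and $\epsilon\to0$.
\end{IEEEproof}

\subsubsection{Two rank lemmas}
\begin{lemma}\label{poly}
Let $\alpha_1,\ldots,\alpha_p,\beta_1,\ldots,\beta_q\in\{0,\ldots,n\}$, and put
\[
\Delta(l)=\#\{e:\alpha_e\ge l\}-\#\{f:\beta_f\ge l\}.
\]
Suppose that for $1\le l<n$,
\begin{equation}\label{mono}
\Delta(l+1)>0\quad\Longrightarrow\quad\Delta(l)\ge\Delta(l+1).
\end{equation}
Then some polynomial matrix whose $(f,e)$ entry has degree at most $\beta_f-\alpha_e$ defines a full-rank map $\bigoplus_e\Pi_{\alpha_e}\to\bigoplus_f\Pi_{\beta_f}$.
\end{lemma}
\begin{IEEEproof}
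Discard the zero terms. Whenever $\alpha_e=\beta_f$, put $1$ in entry $(f,e)$ and $0$ in the rest of its row and column, and discard the pair. This does not change $\Delta$. We may thus assume that both lists are positive and nonincreasing, with no common value.

We claim that $\alpha_r<\beta_r$ for $r\le\min\{p,q\}$. Otherwise $l=\beta_r$ gives $\Delta(l+1)>0$. Since no $\alpha_e$ equals $l$, it also gives $\Delta(l)<\Delta(l+1)$, contrary to \eqref{mono}. If $p\le q$, ones on the diagonal now give an injective map.

Let $p>q$. Make the first $q$ columns diagonal, with entries $\pi_r$ of degree $\beta_r-\alpha_r$ whose roots are all distinct, across all $r$. Let $X$ be the set of these roots. The first $q$ columns give an injective map. Its cokernel is identified with $\C^X$ by evaluating component $r$ at the roots of $\pi_r$.

Partition $X$ into possibly empty sets $X_e$, $e>q$, so that either $|X_e|\le\alpha_e$ for all $e$ or $|X_e|\ge\alpha_e$ for all $e$. Choose entry $(r,e)$ to equal $1$ at the roots of $\pi_r$ in $X_e$, and $0$ at its other roots. Interpolation needs degree less than $\beta_r-\alpha_r\le\beta_r-\alpha_e$. Column $e$ then acts on the cokernel as the evaluation map $\Pi_{\alpha_e}\to\C^{X_e}$. These maps are all surjective or all injective.
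\end{IEEEproof}

The next lemma is a block form of Lov\'asz's rank formula for spaces spanned by rank-one matrices~\cite{Lovasz}.

\begin{lemma}\label{matroid}
Let $\bm X_s$ have $k$ rows and $\bm Y_s$ have $k$ columns, for $s$ in a finite set. For a subset $\mathcal J$, let $\rho(\mathcal J)$ be the dimension spanned by the rows of the $\bm Y_s$ with $s\in\mathcal J$, plus the dimension spanned by the columns of the $\bm X_s$ with $s\notin\mathcal J$. If $\rho(\mathcal J)\ge k$ for all $\mathcal J$, then $\sum_s\bm X_s\bm A_s\bm Y_s$ is invertible for some matrices $\bm A_s$.
\end{lemma}
\begin{IEEEproof}
Consider all pairs formed by a column of $\bm X_s$ and a row of $\bm Y_s$, for the same $s$. We seek the largest number of pairs whose columns are independent and whose rows are independent. By the matroid intersection theorem~\cite{Edmonds}, it is the minimum, over partitions of the pairs into two parts, of the rank of the rows in the first part plus the rank of the columns in the second.

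Given a partition, let $\mathcal J$ contain those $s$ for which every row of $\bm Y_s$ occurs in the first part. For $s\notin\mathcal J$, every column of $\bm X_s$ occurs in the second part. The minimum is therefore at least $k$. Put ones in the $\bm A_s$ at $k$ such pairs, and zeros elsewhere.
\end{IEEEproof}

\subsubsection{Construction of the list}
The claimed region is a rational polytope and $\cD_\cG$ is closed. It suffices to treat a rational $d\in\cP$ satisfying \eqref{cut}. Fix $n$ such that $n(d,d)$ is a sum of $n$ types in $\cT$, and set $k_i=nd_i$.

Let $\bm C$ denote the cross part of a channel, with $\bm C_{i,i}=0$. The cross links have full rank, so their entries have a density and can serve as parameters. Our parameter is $\theta=(\bm C,\eta)$, where $\eta$ consists of the direct factors $\bm E_{i,i},\bm F_{i,i}$ and the free entries of an admissible $\bm A$. Let $\bm G(\theta)=\bm G(\bm H,\bm A)$.

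Fix a nonzero polynomial $\phi(\bm C,\eta)$, and let $\phi_0$ be its nonzero homogeneous part of lowest degree in $\eta$. The set
\[
\mathcal O=\{\bm C:\phi_0(\bm C,\cdot)\not\equiv0\}
\]
is nonempty and Zariski open. We construct a solvable tuple that avoids the zeros of $\phi$.

\emph{Step 1: A chain of aligned systems.}
Call an aligned system \emph{regular} if, for every $i$ and every $J\subseteq[K]\setminus\{i\}$, both maps
\begin{equation}\label{reg}
\cV_i\to\bigoplus_{j\in J}\cU_j,\qquad\bigoplus_{j\in J}\C^{M_j}/\cV_j\to\C^{N_i}/\cU_i
\end{equation}
induced by the cross links have full rank.

As in~\cite{Schofield,BCT}, the pairs $(\bm C,S)$ with $S$ aligned of a given type form a vector bundle over a product of Grassmannians, and hence an irreducible variety. For fixed $S$, the blocks that appear in \eqref{reg} are unconstrained. The regular pairs therefore form a dense open subset. For a type in $\cT$, their projection to the space of $\bm C$ is dense and constructible, so it contains a nonempty Zariski-open set. We can thus fix $\bm C^0\in\mathcal O$ whose set of types is $\cT$ and for which every type has a regular representative.

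Put $\dim S=\sum_j\dim\cV_j+\sum_i\dim\cU_i$. Among all lists of $n$ types with sum $n(d,d)$, take one that maximizes $\sum_l(\dim S_l)^2$, and choose regular representatives $S_l$. Suppose that two of them were incomparable under inclusion. Their componentwise intersection and sum are aligned, have the same total type, and have a larger sum of squares. This contradicts the choice of the list. After reordering, we have
\[
S_1\supseteq S_2\supseteq\cdots\supseteq S_n .
\]

At each node choose a basis adapted to this chain, and work in these bases. For a transmit basis vector $e$, let $\alpha(e)$ be the number of systems that contain it. Define $\beta(f)$ in the same way for a receive basis vector $f$. Entry $(f,e)$ of $\bm C^0$ vanishes when $\beta(f)<\alpha(e)$. At transmitter $j$ and receiver $i$, respectively,
\begin{equation}\label{count}
\sum_e\alpha(e)=nd_j,\qquad\sum_f\beta(f)=n(N_i-d_i).
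\end{equation}

\emph{Step 2: Polynomial channels.}
Let $\Omega$ be the vector space of the following collections of polynomial matrices in a variable $\tau$:
\begin{itemize}
\item cross links $\bm C_{i,j}(\tau)$ whose $(f,e)$ entry has degree at most $\beta(f)-\alpha(e)$;
\item $D_{i,i}\times M_i$ matrices $\bm F_i(\tau)$ whose column $e$ has degree at most $n-\alpha(e)$;
\item $N_i\times D_{i,i}$ matrices $\bm E_i(\tau)$ whose row $f$ has degree at most $\beta(f)$.
\end{itemize}
The constant choice $\bm C(\tau)=\bm C^0$ is allowed.

Take distinct points $\tau_1,\ldots,\tau_n$ and put $\lambda_t=\prod_{s\ne t}(\tau_t-\tau_s)^{-1}$. Let the columns of $\bm V_j(t)$ be the values at $\tau_t$ of a fixed basis of $\bigoplus_e\Pi_{\alpha(e)}$. Let the rows of $\bm Z_i(t)$ be $\lambda_t$ times the values at $\tau_t$ of a fixed basis of $\bigoplus_f\Pi_{n-\beta(f)}$. By \eqref{count}, there are $nd_j$ columns and $nd_i$ rows. Lagrange interpolation gives $\sum_t\lambda_tq(\tau_t)=0$ whenever $\deg q\le n-2$. Counting degrees, we obtain
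\begin{equation}\label{zf}
\sum_t\bm Z_i(t)\bm C_{i,j}(\tau_t)\bm V_j(t)=0,\qquad i\ne j .
\end{equation}

Fix $i$, a set $J\subseteq[K]\setminus\{i\}$ and $\sigma\in\{0,1\}$. Stack the matrices $\bm C_{J,i}(\tau_t)\bm V_i(t)$ over all $t$, together with the $\bm F_i(\tau_t)\bm V_i(t)$ if $\sigma=1$. We claim that, for a generic element of $\Omega$, the rank of the stack is
\begin{equation}\label{rkout}
n\min\Big\{d_i,\ \sigma D_{i,i}+\sum_{j\in J}(N_j-d_j)\Big\}.
\end{equation}
Evaluation at $n$ points is injective on $\Pi_n$. The stack therefore has the rank of a map as in Lemma~\ref{poly}, with $\beta=n$ for the rows of $\bm F_i$. Here
\[
\Delta(l)=\dim\cV_i^{(l)}-\sum_{j\in J}\dim\cU_j^{(l)}-\sigma D_{i,i},
\]
where the superscript refers to $S_l$. If $\Delta(l+1)>0$, the first map in \eqref{reg} has a nonzero kernel for $S_{l+1}$. Its kernel for $S_l$ contains that kernel. By regularity both maps are surjective, and comparing the dimensions of their kernels gives \eqref{mono}. Lemma~\ref{poly} and \eqref{count} now give \eqref{rkout}.

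Similarly, place the matrices $\bm Z_i(t)\bm C_{i,J}(\tau_t)$ side by side, together with the $\bm Z_i(t)\bm E_i(\tau_t)$ if $\sigma=1$. The generic rank is
\begin{equation}\label{rkin}
n\min\Big\{d_i,\ \sigma D_{i,i}+\sum_{j\in J}(M_j-d_j)\Big\}.
\end{equation}
To see this, transpose. The source lengths become $n-\beta(f)$, the target lengths become $n-\alpha(e)$, and the columns of $\bm E_i$ have length $n$. The degree constraints are again those of Lemma~\ref{poly}. The basis vectors of length at least $l$ correspond to the annihilators of the subspaces in $S_{n+1-l}$. These annihilators decrease with $l$, so the same kernel argument applies to the transpose of the second map in \eqref{reg}.

\emph{Step 3: Repairing the direct links.}
Write $\bm C_t=\bm C(\tau_t)$. For $D_{i,i}\times D_{i,i}$ matrices $\bm B_{i,t}$ and admissible matrices $\bm A_t$, consider the $nd_i\times nd_i$ matrix
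\begin{equation}\label{Ti}
\bm T_i=\sum_t\bm Z_i(t)\Big[\bm E_i(\tau_t)\bm B_{i,t}\bm F_i(\tau_t)+\sum_{g\in\cG}(\bm C_t)_{i,g}(\bm A_t)_{g,g}(\bm C_t)_{g,i}\Big]\bm V_i(t).
\end{equation}
It has the form in Lemma~\ref{matroid}, with index set $(\{0\}\cup\cG)\times[n]$, where $0$ labels the direct link.

Choose the element of $\Omega$ and the points $\tau_t$ jointly generic, so that each of the finitely many ranks in $\rho$ takes its maximal value, for every $i$. We can also require $\bm C_t\in\mathcal O$ for all $t$, since this open condition holds for $\bm C(\tau)=\bm C^0$. Permuting the $\tau_t$ permutes the slots. Hence $\rho$ is invariant under permutations of $[n]$.

The function $\rho$ is submodular, so its minimizers are closed under intersection. Its smallest minimizer is then invariant, and has the form $\mathcal J_0\times[n]$. Let $\sigma=1$ if $0\in\mathcal J_0$, and $\sigma=0$ otherwise. Let $J$ and $J'$ be the users other than $i$ whose groups are in $\mathcal J_0$ and outside $\mathcal J_0$, respectively. By \eqref{rkout}, \eqref{rkin} and \eqref{cut},
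\begin{align*}
\frac{\min\rho}{n}&=\min\Big\{d_i,\sigma D_{i,i}+\sum_{j\in J}(N_j-d_j)\Big\}+\min\Big\{d_i,(1-\sigma)D_{i,i}+\sum_{j\in J'}(M_j-d_j)\Big\}\\
&\ge\min\Big\{d_i,\ D_{i,i}+\sum_{j\in J}(N_j-d_j)+\sum_{j\in J'}(M_j-d_j)\Big\}=d_i .
\end{align*}
By Lemma~\ref{matroid}, $\det\bm T_i$ is a nonzero polynomial in the $\bm B_{i,t}$ and $\bm A_t$. A generic choice of these matrices makes all the $\bm T_i$ invertible at once.

\emph{Step 4: Holding the closed-loop cross links fixed.}
Let $\Psi$ send $(\bm C,\eta)$ to the pair formed by the cross part of $\bm G(\bm C,\eta)$ and $\eta$. We have $\Psi(\bm C,0)=(\bm C,0)$ for all $\bm C$. Its Jacobian at such a point is therefore block triangular with identity diagonal blocks. The inverse function theorem gives holomorphic maps
\[
\theta_t(\eta)=\Psi^{-1}(\bm C_t,\eta)=(\bm C_t+O(\|\eta\|),\eta)
\]
on a small polydisc around $0$. The cross part of $\bm G(\theta_t(\eta))$ is exactly $\bm C_t$. By \eqref{zf}, the matrix \eqref{solv} vanishes for $i\ne j$ at every tuple $(\theta_1(\eta_1),\ldots,\theta_n(\eta_n))$.

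Let $\eta_t$ consist of the direct factors $\epsilon\bm E_i(\tau_t)\bm B_{i,t}$ and $\epsilon\bm F_i(\tau_t)$ and the matrix $\epsilon^2\bm A_t$. The expansion $\bm G=\bm H+\bm H\bm A\bm H+\cdots$ shows that \eqref{solv} equals $\epsilon^2\bm T_i+O(\epsilon^3)$ for $i=j$. Its determinant is thus a nonzero holomorphic function of $(\eta_1,\ldots,\eta_n)$.

Each $\phi(\theta_t(\eta_t))$ is also a nonzero holomorphic function, because its lowest-order part is $\phi_0(\bm C_t,\eta_t)$ and $\bm C_t\in\mathcal O$. The product of all these functions is not identically zero on a product of polydiscs. Any point at which it is nonzero gives a solvable tuple that avoids the zeros of $\phi$.

Finally, $\det(\bm I-\bm H\bm A)\,\bm G(\theta)$ has integer polynomial entries, and nonzero scalar factors affect neither solvability nor separability. By Lemma~\ref{emul}, $d$ is separable on $\bm G(\theta)$ for almost every $\theta$. There are countably many rational tuples and roots of unity, and $\bm A\mapsto\omega\bm A$ preserves Lebesgue measure. By Fubini's theorem, almost every channel has a small admissible $\bm A$ that meets the hypothesis of Lemma~\ref{loop} for all these tuples. This proves achievability.

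\subsection{Converse}
Theorem~\ref{thm3} gives $d\in\cP$, so it remains to prove \eqref{cut}. Fix $i$. For each group $g$, put all of $g\setminus\{i\}$ in a set $J$ if $\sum_{j\in g\setminus\{i\}}N_j\le\sum_{j\in g\setminus\{i\}}M_j$, and in a set $J'$ otherwise. Let $O$ be the set of remaining users other than $i$. They have no feedback. Then \eqref{cut} reads
\begin{equation}\label{cut2}
d_i+\sum_{j\in J\cup J'}d_j\le D_{i,i}+\sum_{j\in J}N_j+\sum_{j\in J'}M_j .
\end{equation}

Consider a code of length $n$, and let $\bm r$ be the sequence of the vectors $\fl{\bm x_{J'}(t)}$ and $\fl{\bm F_{i,i}\bm x_i(t)}$, $t\in[n]$. Since $h(\bm y^n|W_{[K]})=h(\bm z^n)$, Fano's inequality gives
\begin{align*}
n\sum_{j\notin O}R_j-o(n)&\le h(\bm y^n|W_O)-h(\bm z^n)\\
&\le H(\bm r)+h(\bm y_J^n)+h(\bm y_i^n|\bm y_J^n,\bm r,W_O)\\
&\quad+h(\bm y^n_{J'\cup O}|\bm y_J^n,\bm y_i^n,\bm r,W_O)-h(\bm z^n).
\end{align*}
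By \eqref{F1} and the Gaussian entropy bound, $H(\bm r)+h(\bm y_J^n)$ is at most $n\log P$ times the right side of \eqref{cut2}, plus $O(n)$.

In the third term, Fano's inequality lets us condition also on $W_J$ at a cost of $o(n)$. Then $\bm y_i^{t-1}$ and the conditioning variables determine $\bm x_J(t)$ and $\bm x_O(t)$. They also determine $\bm x_{J'}(t)$ and $\bm H_{i,i}\bm x_i(t)$ up to a bounded error. Thus $\bm y_i(t)$ is known up to an error of bounded second moment, and the chain rule bounds this term by $O(n)$.

In the fourth term, we may likewise condition on $W_J$ and $W_i$. The past outputs then determine all inputs at time $t$ other than $\bm x_{J'}(t)$, which is known up to a bounded error. This term is also at most $O(n)$. Letting $n\to\infty$ and then $P\to\infty$ proves \eqref{cut2}.

For local feedback, \eqref{cut} becomes $\sum_kd_k\le D_{i,i}+\sum_{j\ne i}m_j$ for every $i$, which is \eqref{local}.

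\section{Proof of Theorem 2}
\subsection{Part (a)}
Theorem~\ref{thm3} gives $\cD_{no}\subseteq\cD_\cG\subseteq\cP$, and the single-user bound gives $d_i\le D_{i,i}$ on $\cD_{no}$. It remains to achieve, without feedback, each rational $d\in\cP$ with $d_i\le D_{i,i}$ for all $i$. Choose $n$ as in Section IV. Let $\theta$ consist of the factors of all links, and let $\bm G(\theta)=\bm H$.

Given a nonzero polynomial $\phi$, fix cross factors for which the set of types is $\cT$ and $\phi$ is not identically zero in the direct factors. The maximal list in Step 1 gives a chain of aligned systems, for any choice of representatives. Follow Steps 2 and 3 with $\cG=\emptyset$, keeping $\bm C(\tau)$ equal to these constant cross links. Equation \eqref{zf} still holds.

Formulas \eqref{rkout} and \eqref{rkin} are now needed only for $J=\emptyset$. In that case $\Delta$ is nonincreasing, so \eqref{mono} holds without regularity, and only $\bm E_i(\tau)$ and $\bm F_i(\tau)$ need to be generic. Step 3 therefore gives direct factors in the $n$ slots that make every $\bm T_i$ invertible. A generic choice of the direct factors keeps this property and avoids the zeros of $\phi$. Lemma~\ref{emul}, followed by Lemma~\ref{loop} with $\bm A=0$, completes the proof.

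\subsection{Part (b)}
Suppose that user $i$ lies on no directed cycle, and let $J$ be the set of other users with a directed path to $i$. No edge enters $J$ from outside. Under local feedback, $\bm x_J^n$ is therefore a function of $(W_J,\bm z_J^n)$. All interference at receiver $i$ comes from $J$, so
\[
nR_i-o(n)\le I(W_i;\bm y_i^n|W_J,\bm z_J^n)\le\sum_t\big[h(\bm H_{i,i}\bm x_i(t)+\bm z_i(t))-h(\bm z_i(t))\big].
\]
Hence $d_i\le D_{i,i}$. The same bound holds on $\cP$ for every user with $D_{i,i}=m_i$. If each user is of one of these two kinds, part (a) gives $\cD_{fb}=\cD_{no}$.

Conversely, let $D=D_{i,i}<m_i$, and let $i\to j_1\to\cdots\to j_l\to i$ be a shortest cycle through $i$. Let $\bm A$ be block diagonal, with blocks $\epsilon\bm A_s$ at the users $j_s$ and zero elsewhere. By minimality, the cycle is the only walk from $i$ back to $i$ through these users with between $1$ and $l$ intermediate visits. Therefore
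\[
\bm G_{i,i}(\bm H,\bm A)=\bm H_{i,i}+\epsilon^l\,\bm H_{i,j_l}\bm A_l\bm H_{j_l,j_{l-1}}\cdots\bm A_1\bm H_{j_1,i}+O(\epsilon^{l+1}).
\]
All links on the cycle are nonzero. Rank-one matrices $\bm A_s$ can thus make the coefficient of $\epsilon^l$ equal to $\bm u\bm v^T$, where $\bm u$ is the first column of $\bm E_{i,j_l}$ and $\bm v^T$ is the first row of $\bm F_{j_1,i}$.

Since $D<m_i$, almost surely $\bm u$ is outside the column space of $\bm H_{i,i}$ and $\bm v^T$ is outside its row space. In suitable bases, a minor of $\bm G_{i,i}$ of order $D+1$ is then $\epsilon^l+O(\epsilon^{l+1})$. So $\rank\bm G_{i,i}\ge D+1$ for all small complex $\epsilon\ne0$. With a QAM constellation, the tuple with $d_i=D+1$ and all other entries zero is separable on each of these channels. By Lemma~\ref{loop} it belongs to $\cD_{fb}$, and it does not belong to $\cD_{no}$.

\section{Proof of Theorem 3}
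We first prove an entropy inequality for independent inputs. We then apply it to the part of each input that is not predictable from the past. For weights $a,b\ge0$ and an aligned system $S$, put
\[
\psi(S)=\sum_ja_j\dim\cV_j-\sum_ib_i\dim\cU_i .
\]

\begin{lemma}\label{BL}
Let $\mu\ge\psi(S)$ for every aligned system $S$. For independent vectors $\bm x_j$ with finite second moments, put $\bm s_i=\sum_{j\ne i}\bm H_{i,j}\bm x_j$ and $\Lambda=\log(2+E\|\bm x\|^2)$. Then
\begin{equation}\label{BLineq}
\sum_ja_j\qH(\bm x_j)-\sum_ib_i\qH(\bm s_i)\le\mu\Lambda+O(1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
The direct links play no role, so set them to zero. We use induction on $\sum_k(M_k+N_k)$, allowing nodes of dimension zero. The triples $(a,b,\mu)$ that satisfy the hypotheses form a polyhedral cone in $\mathbb R^{2K+1}$. The zero system gives $\mu\ge0$, so the cone is pointed. Since \eqref{BLineq} is additive in $(a,b,\mu)$, it suffices to prove it for a generator of an extreme ray. Such a generator makes $2K$ linearly independent constraints tight.

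\emph{Case 1: $\psi(S)=\mu$ for a system $S$ that is neither zero nor the whole space.}
Use bases adapted to $S$, and write $\bm x_j=(\bm x'_j,\bm x''_j)$ and $\bm s_i=(\bm s'_i,\bm s''_i)$, with the first coordinates along $S$. By \eqref{F2}, we may assume that $\bm x_j=\fl{\bm x_j}$ in these bases. Let $\bm H'$ and $\bm H''$ be the channels induced on $S$ and on the quotient by $S$. Then $\bm s''=\bm H''\bm x''$, and $\bm s'-\bm H'\bm x'$ is a function of $\bm x''$. Independence, the chain rule and \eqref{F2} give
\begin{align*}
\qH(\bm x_j)&=\qH(\bm x''_j)+\qH(\bm x'_j|\bm x''),\\
\qH(\bm s_i)&\ge\qH(\bm s''_i)+\qH\big((\bm H'\bm x')_i\,|\,\bm x''\big)-O(1).
\end{align*}
The aligned systems of $\bm H''$ are the quotients $\tilde S/S$ with $\tilde S\supseteq S$, and their values are $\psi(\tilde S)-\psi(S)\le0$. Those of $\bm H'$ are aligned systems of $\bm H$, with values at most $\mu$. Apply the induction hypothesis to $\bm H''$ with $0$ in place of $\mu$. Apply it also to $\bm H'$ conditionally on $\bm x''$, given which the $\bm x'_j$ are independent. Adding the two bounds and using Jensen's inequality proves \eqref{BLineq}.

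\emph{Case 2: There is no such $S$.}
At most two of the tight constraints come from aligned systems, so at most two weights are nonzero. If $a=0$, the claim is immediate. If $b=0$, then $\mu\ge\sum_ja_jM_j$ and \eqref{F1} applies.

Otherwise exactly one $a_j$ and one $b_i$ are nonzero. Let $r=\rank\bm H_{i,j}$ and $h=\qH(\bm H_{i,j}\bm x_j)$. Conditioning on the other inputs gives $\qH(\bm s_i)\ge h-O(1)$. By \eqref{F1} and \eqref{F2},
\[
\qH(\bm x_j)\le h+(M_j-r)\Lambda+O(1),\qquad 0\le h\le r\Lambda+O(1).
\]
The left side of \eqref{BLineq} is therefore at most
\[
\big(a_j(M_j-r)+r\max\{a_j-b_i,0\}\big)\Lambda+O(1).
\]
The coefficient of $\Lambda$ is a value of $\psi$, and hence is at most $\mu$. To see this, take $\cV_j=\ker\bm H_{i,j}$ or $\cV_j=\C^{M_j}$, and $\cU_i=\bm H_{i,j}\cV_j$. Let all other transmit subspaces be zero and all other receive subspaces be the whole space.
\end{IEEEproof}

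Now consider any code of length $n$ with global feedback, which includes every pattern. Fix $\sigma>0$ with $\sigma\|\bm H\|<1$. We can realize the noise as $\bm z=\bm H\zeta+\bm z'$, where $\zeta\sim\mathcal{CN}(0,\sigma^2\bm I)$ and $\bm z'\sim\mathcal{CN}(0,\bm I-\sigma^2\bm H\bm H^\dagger)$ are independent. With $\tilde{\bm x}_j=\bm x_j+\zeta_j$, the channel becomes $\bm y=\bm H\tilde{\bm x}+\bm z'$. Define
\[
Q_t=(\tilde{\bm x}^{t-1},{\bm z'}^{t-1}).
\]
This variable determines $\bm y^{t-1}$, so $\bm x_j(t)$ is a function of $(W_j,Q_t)$. The joint density of the messages and $Q_t$ is
\[
\prod_{s<t}p(\bm z'(s))\ \prod_j\Big[p(W_j)\prod_{s<t}p_{\zeta_j}\big(\tilde{\bm x}_j(s)-\bm x_j(s)\big)\Big].
\]
For fixed $Q_t$, the $j$th bracket depends only on $W_j$. Hence the messages, and therefore the inputs $\bm x_j(t)$, are conditionally independent given $Q_t$.

Since $Q_{n+1}$ determines $\bm y^n$, Fano's inequality and this independence give
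\begin{align}
nR_j-o(n)&\le I(W_j;Q_{n+1})=\sum_tI(W_j;\tilde{\bm x}_j(t)|Q_t)\nonumber\\
&\le\sum_t\qH(\bm x_j(t)|Q_t)+O(n).\label{tx}
\end{align}
The last step uses $h(\tilde{\bm x}_j|Q_t)\le\qH(\bm x_j|Q_t)+h(\tilde{\bm x}_j-\fl{\bm x_j})$.

At receiver $i$, let $\bm s_i(t)=\sum_{j\neq i}\bm H_{i,j}\bm x_j(t)$. Then
\begin{align}
nR_i-o(n)&\le h(\bm y_i^n)-\sum_th(\bm y_i(t)|W_i,Q_t)\nonumber\\
&\stackrel{(a)}{=}h(\bm y_i^n)-\sum_th(\bm s_i(t)+\bm z_i(t)|Q_t)\nonumber\\
&\stackrel{(b)}{\le}nN_i\log(2+P)-\sum_t\qH(\bm s_i(t)|Q_t)+O(n).\label{rx}
\end{align}
Here $(a)$ holds because $(W_i,Q_t)$ determines $\bm x_i(t)$, and $\bm s_i(t)+\bm z_i(t)$ is independent of $W_i$ given $Q_t$. For $(b)$, we use \eqref{F2} in the form
\[
h(\bm s+\bm z)-h(\bm z)=I(\bm s;\bm s+\bm z)\ge\qH(\bm s)-H(\fl{\bm s}\mid\fl{\bm s+\bm z})\ge\qH(\bm s)-O(1).
\]

Multiply \eqref{tx} by $a_j$ and \eqref{rx} by $b_i$, and add all these inequalities. Apply Lemma~\ref{BL} conditionally on each $Q_t$, with $\mu=\max_S\psi(S)$, and use Jensen's inequality. Letting $n\to\infty$, we obtain
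\[
\sum_i(a_i+b_i)R_i\le\Big(\sum_ib_iN_i+\mu\Big)\log(2+P)+O(1).
\]
The coefficient of the logarithm equals $\max_{(v,w)\in\cT(\bm H)}(a\cdot v+b\cdot w)$, as claimed.

Finally, $\conv\cT(\bm H)$ is downward closed. Any nonnegative point outside it is therefore separated from it by a functional with nonnegative coefficients. It follows that $(d,d)\in\conv\cT(\bm H)$ for every $d\in\cD_\cG$.

\section{Conclusion}
We have determined the feedback DoF region of the generic $K$-user MIMO interference channel with full-rank cross links, for arbitrary antenna numbers and direct ranks. For arbitrary ranks on all links, we have shown that feedback never relaxes the alignment constraints. Its only benefit in DoF is to lift a user above the rank of its direct link. Local feedback does so exactly when that link is rank deficient and the user lies on a cycle of interference.

Several problems remain: (1) finding the size of the gain when cross links are also rank deficient, where Step 4 fails because the physical cross links can no longer be perturbed freely; (2) treating overlapping feedback groups and rate-limited feedback; (3) finding schemes that obtain these gains at moderate power, since ours is asymptotic and requires exact channel knowledge.

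\end{document}
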